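\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{exlemma}{Exchange Lemma}
\newtheorem*{mattheorem}{Matings Theorem}
\newtheorem*{prodtheorem}{Product Theorem}
\newtheorem*{dentheorem}{Density Theorem}

\begin{document}

\title{Linear and quadratic growth of classes of equivalent matings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every period $n\geq 6$ we find more than $n/18$ equivalent matings of the aeroplane polynomial with critically periodic polynomials of period $n$. The previous bound was logarithmic. When both polynomials may vary, we obtain classes whose size is quadratic in the size of the postcritical set. We also show that, for each $N$, a positive proportion of aeroplane matings lie in classes of size at least $N$.
\end{abstract}

\maketitle

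\section{Introduction}

\subsection{}\label{1.1}
The mating construction of Douady and Hubbard makes a rational map out of two polynomials. Since Wittner's thesis \cite{W} it has been known that the rational map need not determine the polynomials; \cite{Q} is a survey. This paper is about how many pairs of critically periodic quadratic polynomials, of given periods, can give the same map.

Rees \cite{R2} proved that this number is unbounded, even when the first polynomial is the aeroplane. She found $j+2$ equivalent matings in which the second polynomial has period $30\cdot 2^{j}-12$, and raised the question of whether exponentially large periods are needed. Linear growth has since been obtained in two neighbouring settings. Jung \cite{J} mates the aeroplane with strictly \emph{preperiodic} polynomials, and gets multiplicities of the same order as the preperiod and period. These maps are not hyperbolic, and he contrasts them with the examples of \cite{R2}. For \emph{captures} by the aeroplane, Rees \cite{R3} showed that classes of size exactly $2^r$ have positive density, and concluded that there are classes of size at least $cm$ in preperiod $m$.\footnote{See Theorem 1.9 and Section 1.11 of the arXiv version of \cite{R3}. Read literally, the constant displayed in Theorem 1.9 would give more than the linear bound drawn from it in 1.11. Both statements concern captures, about which we claim nothing new.} As far as we know, the logarithmic bound for critically periodic matings has not been improved, and no superlinear bound was known for quadratic matings of any kind.

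We prove a linear bound for the aeroplane, which answers the question in \cite{R2} for matings, and for infinitely many other choices of the first polynomial. We then make the construction on both sides of the equator at once. The multiplicities multiply while the periods only add, so the bound becomes quadratic. Finally we prove a positive density statement for matings.

Two ideas are taken from Rees. One is the exchange of discs along the preimages of an arc through the critical point, together with its use on recursively doubled words \cite[2.1, 2.2]{R2}. The other is to look for classes of size $2^r$, as she did for captures in \cite{R3}. What is added here is an exchange criterion which involves only angles, allows any first polynomial and is symmetric in the two sides, together with examples which satisfy it on both sides. The density statement comes from a separate perturbation argument.

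\subsection{Matings and their models}\label{1.2}
We use the conventions of \cite{R2}. Angles are in $\mathbb R/\mathbb Z$, which is identified with the unit circle $S^1$, and periods of angles refer to doubling. For a periodic angle $p\neq0$, the lamination map $s_p$ is Thurston equivalent to the critically periodic polynomial with parameter angle $p$. The aeroplane is $s_{3/7}$. For $p\neq q$, we have $s_p=s_q$ exactly when $p$ and $q$ are the ends of a minor leaf, and a minor leaf is a shortest leaf in its forward orbit \cite{T}. Equivalence, written $\simeq$, is Thurston equivalence preserving the numbering of the critical points.

The mating $s_p\amalg s_q$ is $s_p(z)$ for $|z|\leq1$, and $1/s_q(1/z)$ for $|z|\geq 1$. By Tan Lei's theorem \cite{TL} it is equivalent to a rational map unless the polynomials are in conjugate limbs. In particular this holds if exactly one of $p$, $q$ is in $[\frac13,\frac23]$, as in all our examples. In order to measure both angles in the same direction, we write
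$$[a,\theta]=s_a\amalg s_{1-\theta}.$$

For an arc $\beta$, let $\sigma_\beta$ be a homeomorphism which is supported in a thin disc neighbourhood of $\beta$ and sends the first endpoint to the second. A \emph{model} is a degree two branched covering $G$ of the sphere for which $S^1$ and each of its complementary discs are completely invariant. There is a unique monotone degree one semiconjugacy from $G|S^1$ to doubling. We call its value at a point the \emph{angle} of that point. Let $a$ and $\theta$ be nonzero periodic angles in different cycles. A \emph{marking} of $G$ of type $(a,\theta)$ consists of:
\begin{itemize}
\item periodic points $y,x\in S^1$ with angles $a,\theta$, and with the same periods as $a,\theta$;
\item an arc $\beta'$ in the inner disc from the inner critical value to $y$, and an arc $\beta$ in the outer disc from the outer critical value to $x$.
\end{itemize}
Let $O$ be the union of the cycles of $x$ and $y$. Let $\zeta$ and $\zeta'$ be the lifts of $\beta$ and $\beta'$ which end in $O$. Then
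$$\widehat G=\sigma_\zeta^{-1}\circ\sigma_{\zeta'}^{-1}\circ\sigma_\beta\circ\sigma_{\beta'}\circ G$$
has two periodic critical points. Its equivalence class does not depend on the choice of the four homeomorphisms.

\begin{lemma}\label{1.3}
\begin{enumerate}
\item Let $G$ and $G_1$ be marked models. Suppose that $\chi\circ G=G_1\circ\tilde\chi$, where $\chi$ and $\tilde\chi$ are orientation-preserving homeomorphisms which are isotopic relative to $O$, and $\chi$ carries the first marking to the second. Then $\widehat G\simeq\widehat G_1$.
\item If the marking has type $(a,\theta)$, then $\widehat G\simeq[a,\theta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\tilde\chi$ carries $\zeta,\zeta'$ to $\zeta_1,\zeta_1'$. So, for suitable choices,
$$\tilde\chi\circ\widehat G\circ\tilde\chi^{-1}=\sigma_{\zeta_1}^{-1}\circ\sigma_{\zeta_1'}^{-1}\circ(\tilde\chi\circ\chi^{-1})\circ\sigma_{\beta_1}\circ\sigma_{\beta_1'}\circ G_1 .$$
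Deforming the middle factor to the identity relative to $\chi(O)$ does not change the critical orbits.

(2) Take two marked models of the same type. The angles determine the cyclic order on $O$. So some $\chi$ preserving both discs carries one marking to the other. Let $\tilde\chi$ be its lift with $\tilde\chi(x)=\chi(x)$. The two preimages of $G(x)$ have angles $\theta$ and $\theta+\frac12$. They cut $S^1$ into two arcs on which $G$ is injective, and the angle of a point of $O\setminus\{x\}$ determines which arc it lies in. Hence $\tilde\chi=\chi$ on $O$. The two maps are isotopic relative to $O$ by Alexander's trick, and (1) applies.

It is therefore enough to consider $G(z)=z^2$ with radial arcs. This is the standard description of the mating \cite[1.3]{R2}, used on both sides of the circle. There the arcs stop just short of $S^1$. Since the two cycles are disjoint, sliding the marked points onto $S^1$ is a homotopy through critically finite coverings.
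\end{proof}

There is also a one-sided form. If $G$ is already the polynomial of angle $a$ on the inner disc, and is doubling on $S^1$, then $\sigma_\zeta^{-1}\circ\sigma_\beta\circ G\simeq[a,\theta]$. The proof is the same, with $\chi$ and $\tilde\chi$ equal to the identity on the closed inner disc.

\subsection{The theorems}\label{1.4}
Our results are as follows.

\begin{mattheorem}
For every $r\geq0$ and every $n\geq 9\cdot2^r-3$, there are $2^r$ distinct maps $s_q$ of period $n$, with $q\in(\frac{19}{28},\frac57)$, such that the matings $s_{3/7}\amalg s_q$ are all equivalent to one rational map. In particular, for every $n\geq6$ there is a class of more than $n/18$ such matings.

For any periodic $p\in(\frac5{12},\frac7{12})$ there is a constant $C_p$ such that the first statement holds for $s_p\amalg s_q$, with $q\in(\frac23,\frac57)$, for all $n\geq C_p2^r$.
\end{mattheorem}

For example, eight equivalent aeroplane matings occur in period $69$, compared with $1908$ in \cite{R2}.

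\begin{prodtheorem}
For all $r,r'\geq0$ there is a quadratic rational map, with critical points of periods $17\cdot2^{r'}$ and $17\cdot2^{r}$, which is equivalent to $s_p\amalg s_q$ for at least $2^{r+r'}$ distinct pairs $(s_p,s_q)$. In particular, for arbitrarily large $P$, there is a hyperbolic quadratic rational map with $P$ postcritical points which is a mating in at least $(P/34)^2$ ways.
\end{prodtheorem}

\begin{dentheorem}
For every $N$ there is $\delta_N>0$ with the following property. For all large $n$, there are at least $\delta_N2^n$ maps $s_q$ of period $n$ such that $s_{3/7}\amalg s_q$ is equivalent to a rational map which is a mating of the aeroplane with at least $N$ different polynomials.
\end{dentheorem}

There are fewer than $2^{n-1}$ maps $s_q$ of period $n$, so this is a positive proportion.

\subsection{Symbolic dynamics}\label{1.5}
All words are binary, $|w|$ is the length of $w$, and $\bar w$ is obtained by changing every digit. For $t\in(0,1)$, let $wt$ be the number obtained by writing $w$ in front of the expansion of $t$. Thus $0t=t/2$ and $1t=(1+t)/2$.

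A \emph{strip} is an ordered pair $S=(I,I^*)$ of disjoint closed intervals in $(0,1)$. We put $S^*=(I^*,I)$. An angle is \emph{in} $S$ if it is in $I\cup I^*$. We write $R\subset S$ if each interval of $R$ is contained in the corresponding interval of $S$, and $R\Subset S$ if it is contained in the interior. The \emph{hull} of $S$ is the convex hull of $I\cup I^*$ in the closed unit disc. When we say that strips are \emph{disjoint}, or that one is \emph{between} two others, we refer to their hulls.

Let $a$ be an angle which is not in $S$. The two \emph{$a$-pullbacks} of $S$ are, for $d=0,1$,
$$(dI,\bar dI^*)\ \text{ if $a$ separates $I$ from $I^*$ in $(0,1)$},\qquad (dI,dI^*)\ \text{ otherwise}.$$
These are the images of $S$ under the two inverse branches of doubling on the circle cut at $a$. Let $V=(v,v^*)$ be a pair of words of the same length $|V|\geq1$, and put $VS=(vI,v^*I^*)$ and $V^*=(v^*,v)$. We call $V$ an \emph{$a$-branch on $S$} if, when its digits are prefixed one pair at a time, each step is an $a$-pullback. The strips obtained on the way, excluding $S$ and $VS$, are its \emph{intermediate strips}. Pairs of words are multiplied by concatenation.

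If $V$ is an $a$-branch on $S$, then it is one on every $R\subset S$, and $V^*$ is one on $S^*$. It preserves disjointness and betweenness of substrips of $S$, because it is increasing on both intervals.

Finally, a pair of words $(w_1d,w_2\bar d)$ is a \emph{band over $I$} if $(w_1,w_2)$ is a $\theta$-branch on $(dI,\bar dI)$ for every $\theta\in I$. So a band describes an iterated preimage of the critical diameter of $\theta$.

\section{Proofs}

\subsection{The basic exchange}\label{2.1}
All our equivalences start from the following lemma, which generalises the mechanism of \cite[2.1]{R2}.

\begin{exlemma}
Let $a$ and $\theta$ be nonzero periodic angles. Let $S=(I,I^*)$ be a strip with $\theta\in I$, which contains no point of the orbit of $a$. Let $V_i=(v_i,v_i^*)$, for $i=1,2$, be $a$-branches on $S$ of length $m$, and let $C$ be a strip. Suppose that:
\begin{enumerate}
\item[(i)] $(v_1,v_2)$ is a band over $I$, and the intermediate strips of $V_1$ and $V_2$ are disjoint from $S$;
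\item[(ii)] the strips $V_1S,\,C,\,V_2S\Subset S^*$ are disjoint, and $C$ is between the other two;
\item[(iii)] $\theta$ is in $V_1S$, every point of its orbit in $S$ is in $V_1S$ or in $C$, and multiplication by $2^m$ maps the points of the orbit in $V_1S$ onto those in $C$.
\end{enumerate}
At each visit of the orbit to $V_1S$, the next $m$ digits of $\theta$ form the word $v_1$ or $v_1^*$. Let $\theta'$ be obtained by changing all these to $v_2$ or $v_2^*$ respectively. If $\theta'$ is in $I$ and has the same period as $\theta$, then $[a,\theta]\simeq[a,\theta']$.
\end{exlemma}

\begin{proof}
\emph{Step 1: a model.} An \emph{outer hull} is the image under $z\mapsto1/\bar z$ of the convex hull of one or two arcs of $S^1$. For one arc we call it a \emph{cap}. The hull of a strip $R$ and the caps over its two intervals form a closed disc $D(R)$. Put $U=B_0=D(S)$. Enlarge $C$ slightly, so that the points of the orbit in $C$ are interior to its intervals, and put $D=D(C)$.

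For $1\leq j\leq m$, let $V_i^j$ be the suffix of $V_i$ of length $j$. Form $B_j$ from $D(V_1^jS)\cup D(V_2^jS)$ by adding the outer hull of the first intervals of these two strips. We claim that $B_0,\dots,B_{m-1}$ are disjoint discs, and that there is a model $G$, equal to doubling on $S^1$, for which $B_{j+1}$ is a component of $G^{-1}(B_j)$ whenever $j<m$.

The angle $a$ is in none of the strips, because its orbit avoids $S$. So there is a short radial arc $\beta'$ in the inner disc which ends at $a$ and misses every $B_j$. Take a model $G_0$ which is doubling on $S^1$, with inner critical value at the start of $\beta'$, and outer critical value $v$ in the interior of the cap over $I$, outside $D$.

Suppose that $j<m$, and that the hulls which make up $B_0,\dots,B_j$ on each side of the circle are disjoint. The components of their preimages under $G_0$ are then disjoint discs on each side, each meeting $S^1$ in one or two arcs. Inside, these arcs are paired by the rule for $a$-pullbacks. Outside, the cap over $I$ has a connected preimage which joins $0I$ to $1I$, and the other pairings are given by the rule for $\theta$-pullbacks. So among these components there are discs with the same arcs as the hulls which make up $B_1,\dots,B_{j+1}$. Disjoint discs have unlinked arcs, so these hulls are disjoint too. If $j+1<m$, they are also disjoint from $B_0$, by (i), and the induction continues. At the end, the Schoenflies theorem gives a homeomorphism which fixes $S^1$ pointwise and takes each hull in $B_1,\dots,B_m$ to the corresponding component. Precomposing $G_0$ with it gives $G$, and proves the claim.

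By (ii), $B=B_m$ is in the interior of $U$, and is disjoint from $D$. The map $G^m:B\to U$ has degree two and is branched over $v$. Let $A$ be the component of $B\cap G^{-m}(D)$ which meets $V_1S$. By (iii), $\theta\in A$, and the part of the orbit of $\theta$ in $U$ lies in $A\cup D$. We postcompose $G$ with a homeomorphism supported in the interior of the cap over $I$, away from $D$, so that $v$ is in the interior of $A$. This changes none of the properties just listed. Choose an arc $\beta\subset A$ in the outer disc from $v$ to $\theta$. Now $G$ has a marking of type $(a,\theta)$.

\medskip
\emph{Step 2: two isotopies of $U$.} Identify the interior of $U$ with the plane, so that the interiors of $I$ and $I^*$ are the lines $\operatorname{Im}z=1$ and $\operatorname{Im}z=-1$, and $V_1S$ is to the left of $V_2S$. Then $B$ is shaped like $\cup$. It has two legs which cross both lines, and these are joined below the lines. We may also assume that $A$ and $D$ are upright rectangles which cross both lines, with $A$ on the left. Call a homeomorphism of the plane \emph{straight} if it preserves each line and its direction. By Alexander's trick, such a map is isotopic to the identity through straight homeomorphisms, with compact supports if it has compact support.

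Let $\varphi_u$, for $0\leq u\leq1$, be an isotopy from the identity which moves $D$ by translations: up, to the left over $A$, and down to a rectangle $D'$ at the original height. We take its support in a disc $N$ shaped like $\cap$, which is disjoint from $A$. Since $\varphi_u$ fixes $v$, it lifts under $G^j$ to an isotopy of $B_j$ which is the identity near the boundary. Let $\psi_u$ be the lift to $B$, extended by the identity to $U$.

Let $\kappa:N\to N'$ be the branch of $G^{-m}$ with $\kappa(D)=A$. Then $\psi_u=\kappa\circ\varphi_u\circ\kappa^{-1}$ on $N'$. A path in $N$ between its two legs, closed up by a segment of the upper line, goes once round $v$. So $\kappa$ takes the right leg of $N$ into the left leg of $B$, and the left leg of $N$ into the right leg of $B$. It interchanges the lines. It also reverses the horizontal direction, because it preserves the orientation of $S^1$. Therefore $N'$ is shaped like $\cup$ and passes below $D$, and $-\kappa$ extends to a straight homeomorphism, by the Schoenflies theorem.

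Put $A'=\psi_1(A)=\kappa(D')$. The map $\psi_1\circ\varphi_1^{-1}$ takes $D'$ to $D$ and $A$ to $A'$, preserving each line and its direction. Also $D'$ is to the left of $A$, and $D$ is to the left of $A'$. So there is a straight homeomorphism $h$, with compact support, such that
$$h\circ\varphi_1=\psi_1\quad\text{on }A\cup D.$$

\medskip
\emph{Step 3: $h\circ\varphi_1$ and $\psi_1$ are isotopic relative to $A\cup D\cup\partial U$.} Choose distinct points $p_1,p_2\in A$ and $q_1,q_2\in D$ on the upper line. For an isotopy of the plane, let $\omega\in\mathbb R^3$ record the total changes in the arguments of $p_1-p_2$, $q_1-q_2$ and $q_1-p_1$ as the points move. Clearly $\omega(\varphi)=(0,0,\pi)$.

The isotopy $\psi$ fixes $q_1$ and $q_2$, and moves $p_1$ from left to right below $q_1$. So the last two coordinates of $\omega(\psi)$ are $0$ and $\pi$. The motion of $(p_1,p_2)$ is the image under $\kappa$ of a motion by translations, which begins and ends on the lower line. If we apply a straight homeomorphism to that motion, the change of argument is a multiple of $\pi$. It varies continuously in a straight isotopy, so it is $0$. This applies to $-\kappa$, and hence to $\kappa$. Thus $\omega(\psi)=(0,0,\pi)$.

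A straight isotopy from the identity to $h$ contributes nothing to $\omega$. So $\psi_1^{-1}\circ h\circ\varphi_1$, which is the identity on $A\cup D\cup\partial U$, has $\omega=0$. The value of $\omega$ depends only on the mapping class, since the group of homeomorphisms of $U$ fixing $\partial U$ is contractible. The mapping class group of a pair of pants, relative to its boundary, is freely generated as an abelian group by the three boundary twists \cite[Section 3.6]{FM}. Their values of $\omega$ are, up to sign, $2\pi(1,0,0)$, $2\pi(0,1,0)$ and $2\pi(1,1,1)$. These are independent, so our mapping class is trivial.

\medskip
\emph{Step 4: the equivalence.} Let $\Phi_u$ be given by $\varphi_u$ and its lifts on $B_0,\dots,B_{m-1}$. Let $\Psi_u$ be given by the lifts on $B_1,\dots,B_m$. Both are the identity elsewhere. Since $\Phi_u$ fixes the critical values, there is an isotopy $\tilde\Phi_u$ from the identity with $\Phi_u\circ G=G\circ\tilde\Phi_u$. It agrees with $\Psi_u$ on $B_1\cup\dots\cup B_m$.

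We check that $\tilde\Phi_u$ fixes every point $z\in O$ outside this union. This is clear unless $G(z)\in B_{j-1}$ for some $1\leq j\leq m$. In that case $G^j(z)\in A\cup D$. If $G^j(z)\in D$, then (iii) and the injectivity of $G$ on $O$ give $z\in G^{m-j}(A)\subset B_j$, which was excluded. So $G^j(z)\in A$. Then $\Phi_u$ fixes $G(z)$ for all $u$, and $\tilde\Phi_u$ fixes $z$.

Thus $\tilde\Phi_u=\Psi_u$ on $O$ for all $u$, and $\tilde\Phi_1$ is isotopic to $\Psi_1$ relative to $O$. By Step 3, so is $h\circ\Phi_1$. Put
$$G_1=h\circ G,\qquad\chi=h\circ\Phi_1,\qquad\tilde\chi=\tilde\Phi_1 .$$
Then $G_1$ is a model, and $\chi\circ G=G_1\circ\tilde\chi$. We have $\chi(\beta')=\beta'$, and $\chi(\beta)=h(\beta)$ is an arc in the outer disc.

On $O$ we have $\chi=\Psi_1$. This map moves only the $m$ consecutive points which start at each visit to $A$. It moves such a point from an interval of $V_1^jS$ to the corresponding interval of $V_2^jS$. Since $G_1^{-1}(0)=\{0,\frac12\}$ in $S^1$, the angle of a point for $G_1$ is read from its itinerary with respect to $(0,\frac12)$ and $(\frac12,1)$. So $\chi$ carries the marking of $G$ to a marking of $G_1$ of type $(a,\theta')$. Lemma \ref{1.3} completes the proof.
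\end{proof}

\subsection{Independent exchanges}\label{2.2}
A \emph{seed for $a$} consists of a strip $K$, two $a$-branches $E$ and $M$ on $K$, and two $a$-branches $X_i=(x_i,x_i^*)$ on $S=EK=(I,I^*)$, which satisfy the following conditions.
\begin{itemize}
\item[1.] The strips $X_1S,\,MK,\,X_2S\Subset K^*$ are disjoint, and $MK$ is between the other two.
\item[2.] The strip $K$, and the intermediate strips of $E$, $M$, $X_1$ and $X_2$, are disjoint from $S$.
\item[3.] The pair $(x_1,x_2)$ is a band over $I$.
\end{itemize}
A \emph{tail} is an $a$-branch $Y=(y,y^*)$ on $S$ such that $YS\subset K$ and the intermediate strips are disjoint from $S$. For example, $M^*X_1$ is always a tail.

Given $\varepsilon\in\{1,2\}^r$, define $E_j=(e_j,e_j^*)$ for $j\leq r$ by
$$E_0=E,\qquad E_j=E_{j-1}\,X_{\varepsilon_j}^*\,E_{j-1}^*\,M,$$
and let $\theta_\varepsilon$ be the angle with expansion $(e_ry)^\infty$. The length of $e_ry$ is
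$$n=2^r\bigl(|E|+|X_1|+|M|\bigr)-|X_1|-|M|+|Y| .$$

\begin{theorem}\label{2.3}
Take a seed and a tail for a nonzero periodic angle $a$, whose orbit has no point in $S$. Then the $2^r$ angles $\theta_\varepsilon$ are in $I$, have period $n$, and define distinct polynomials. Their orbits lie in $S$, $K$ and the intermediate strips of the seed and the tail. All the matings $[a,\theta_\varepsilon]$ are equivalent.
\end{theorem}

\begin{proof}
Put $S_j=E_jK$. We first show by induction that $E_j$ is an $a$-branch on $K$, that $S_j\subset S$, and that the intermediate strips of $E_j$ are disjoint from $S_j$. This holds for $j=0$. Assume it for $j-1$, and put
$$V_i=E_{j-1}^*X_i,\qquad C=E_{j-1}^*MK .$$
By condition 1, the strips $V_1S_{j-1},\,C,\,V_2S_{j-1}\Subset S_{j-1}^*$ are disjoint, with $C$ in the middle. It follows that $E_j$ is an $a$-branch, and that
$$S_j=V_{\varepsilon_j}^*C\subset(V_{\varepsilon_j}S_{j-1})^*\subset S_{j-1}.$$
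In particular $C$ is disjoint from $S_j$. Up to the order of its intervals, every intermediate strip of $E_j$ other than $C$ is contained in $K$, or in an intermediate strip of $E_{j-1}$, $M$ or $X_{\varepsilon_j}$. So it is disjoint from $S_{j-1}$. This completes the induction. For the same reason, the intermediate strips of $V_1$ and $V_2$ on $S_{j-1}$ are disjoint from $S_{j-1}$.

We have $E_rYS\subset S_r\subset S$. So $\theta_\varepsilon$, which is the fixed point of $t\mapsto e_ryt$, is in the first interval of $S_r$. The next $n-1$ points of its orbit are in the intermediate strips of $E_rY$, which are disjoint from $S_r$. This gives the period and the position of the orbit.

Now fix $j$ with $1\leq j\leq r$. We apply the Exchange Lemma to $S_{j-1}$, with $V_{\varepsilon_j}$ as the first branch. Condition (ii) and the second part of (i) have been checked. The intervals $x_1I$ and $x_2I$ are both in the second interval of $K$. The image of that interval under any proper suffix of $e_{j-1}^*$ misses $S_{j-1}$. So no angle of $S_{j-1}$ separates the images of $x_1I$ and $x_2I$, and $(e_{j-1}^*x_1,e_{j-1}^*x_2)$ is a band over the first interval of $S_{j-1}$. This gives (i).

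For (iii), expand $E_rY$ as a product of factors $E_j$, $X_i$, $M$, their starred versions, and $Y$. Each factor acts on a substrip of the strip on which it was defined. Only the factors $E_j$ and $E_j^*$ produce visits to $S_{j-1}$, and by the first paragraph each produces exactly two. One is at the start of the factor, and is in $V_{\varepsilon_j}S_{j-1}$. The other comes $|V_1|$ steps later, and is in $C$. So (iii) holds. The substitution in the lemma changes $X_{\varepsilon_j}$ in every copy of $E_j$ and $E_j^*$. That is, it changes the single coordinate $\varepsilon_j$. Since $j$ and $\varepsilon$ were arbitrary, all the matings are equivalent.

If $\varepsilon$ and $\varepsilon'$ first differ at $j$, then $\theta_\varepsilon$ and $\theta_{\varepsilon'}$ are in the disjoint strips $V_1S_{j-1}$ and $V_2S_{j-1}$, so they are distinct. Their repeating words have the same last digit. So the chord which joins their periodic preimages is half as long as the chord which joins them. The latter is therefore not a minor leaf, and the polynomials are distinct.
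\end{proof}

\subsection{Proof of the Matings Theorem}\label{2.4}
We use \emph{symmetric} strips $(J,1-J)$ and pairs $(w,\bar w)$, and name them by their first coordinates. Two symmetric strips are disjoint if their intervals are. A symmetric pair is an $a$-branch provided that $a$ is closer to $\frac12$ than every interval to which a digit is prefixed.

Let $k\geq1$ and $\lambda=4^{-k}$. Define $K$, $E$, $M$, $X_1$, $X_2$ by
$$J=\Bigl[\frac{17}{24},\frac56+\frac{\lambda}{32}\Bigr],\quad e=(01)^k00,\quad\mu=00,\quad x_1=001,\quad x_2=010 .$$
Let $y$ be any prefix of $11(01)^\infty$ of length at least $2$. We claim that these give a seed and a tail for every
$$a\in\Delta_k=\Bigl(\frac5{12}+\frac{\lambda}{25},\ \frac7{12}-\frac{\lambda}{25}\Bigr).$$

We have $00J\subset\frac13-[0.12,0.16]$, and prefixing $01$ divides the distance to $\frac13$ by $4$. So
$$I=eJ\subset\tfrac13-\lambda[0.12,0.16].$$
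Hence
$$x_1I\subset\tfrac16-\lambda[0.015,0.02],\quad \mu J\subset[0.17,0.22],\quad x_2I\subset\tfrac7{24}-\lambda[0.015,0.02].$$
These lie in this order in the interior of $1-J=[\frac16-\frac{\lambda}{32},\frac7{24}]$, which is to the left of $I$. So condition 1 holds, and $K$ is disjoint from $S$. Also $yI\subset(\frac34,\frac56)\subset J$.

The first intervals of the intermediate strips, including those of the tail, are of three kinds.
\begin{itemize}
\item[(a)] The intervals $(01)^j00J$ for $0\leq j<k$, $(01)^jI$ for $j\geq1$, and $(01)^j0I$ for $j\geq0$. These lie in $[\frac16-0.08\lambda,\frac13)$. Their distances from $\frac13$ are in $4^{-j}[0.12,0.16]$, $4^{-j}\lambda[0.12,0.16]$ and $4^{-j}[\frac16,0.19]$ respectively. So they miss $I$.
\item[(b)] The intervals $1L$, where $L$ is $I$ or is of kind (a). These lie in $[\frac7{12}-\frac{\lambda}{25},\frac23)$.
\item[(c)] The interval $0J\subset(\frac13,\frac5{12}+\frac{\lambda}{25}]$.
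\end{itemize}
All of them miss $I$, $1-I$ and $\Delta_k$. So all our pairs are $a$-branches, condition 2 holds, and $y$ gives a tail. Finally, $I$ separates $0I$ from $1I$, and is to the left of both $01I$ and $10I$. So $(001,010)$ is a band over $I$. This proves the claim.

Let $p\in(\frac5{12},\frac7{12})$ be periodic. Its orbit is finite and does not contain $\frac13$ or $\frac23$. So for large $k$ it misses $S$, and $p\in\Delta_k$. Theorem \ref{2.3} gives $2^r$ equivalent matings of period $(2k+7)2^r-5+|y|$, and this takes every value from $(2k+7)2^r-3$ onwards.

For $p=\frac37$ we can take $k=1$. Indeed, $\frac37>\frac5{12}+\frac1{100}$, and $I\subset[0.293,0.304]$, so that the orbit $\{\frac37,\frac67,\frac57\}$ misses $S$. The angles $q=1-\theta_\varepsilon$ are then in $(\frac{19}{28},\frac57)$. If $n\geq 6$ and $r$ is the largest integer with $9\cdot2^r-3\leq n$, then $2^r>n/18$. \qed

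\medskip
For $k=r=1$ and $y=11$, the two angles $\theta_\varepsilon$ are $9907/32767$ and $9651/32767$, of period $15$.

\subsection{Proof of the Product Theorem}\label{2.5}
Conjugation by $z\mapsto1/\bar z$ turns a marked model of type $(a,\theta)$ into one of type $(\theta,a)$. So Theorem \ref{2.3} can equally be used to vary the first angle. We give two seeds, with strips $S=(I,I^*)$ and $S'=(I',I'^*)$, where
$$I\subset[0.2297,0.2299],\qquad I^*=1-I,$$
$$I'=[0.53725,0.5385],\qquad I'^*=[0.31975,0.320875].$$
We shall check that the first is a seed for every $a\in I'$, and that the second is a seed for every $\theta\in I$. We shall also check that none of the intervals of the first seed meets $I'\cup I'^*$, and none of the intervals of the second meets $I\cup I^*$. In the two tables, numbers are in thousandths, and intervals are rounded outwards.

\medskip
\emph{The first seed} is symmetric, and is given by
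$$J=[0.61,0.674],\quad e=001110101,\quad\mu=0101,\quad x_1=0101,\quad x_2=0110 .$$
Thus $I=(117+J)/512$. The intervals
$$x_1I\subset[0.3268,0.3269],\quad\mu J\subset[0.35,0.355],\quad x_2I\subset[0.3893,0.3894]$$
are interior to $1-J=[0.326,0.39]$. This gives condition 1. For each intermediate strip, we list the interval which lies in $(0,\frac12)$. Those of $M$ are the first three of $E$.
\begin{center}
\begin{tabular}{c|l}
$E$ & 163--195,\ 402--419,\ 290--299,\ 350--355,\\
    & 322--325,\ 161--163,\ 80--82,\ 459--460\\
$X_1$ & 385--386,\ 307--308,\ 346--347\\
$X_2$ & 114--115,\ 442--443,\ 221--222
\end{tabular}
\end{center}
These intervals, and $1-J$, miss $I$ and $I'^*$, and are to the left of $1-I'\subset[0.461,0.463]$. So the pairs are $a$-branches for all $a\in I'$, condition 2 holds, and $I'\cup I'^*$ is avoided. For condition 3, note that $I$ separates $0I$ from $1I$, and is to the left of $01I$, $10I$, $101I$ and $110I$.

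\medskip
\emph{The second seed} is not symmetric. It is given by
$$K'=([0.298,0.308],[0.558,0.567]),\qquad E'=(100,010),$$
$$X_1'=(1000111,0100111),\qquad X_2'=M'=(1001000,0100110).$$
Thus $E'K'=S'$. The pair $X_2'$ acts on $S'$, and $M'$ acts on $K'$. The strips reached after $j$ steps are as follows. The intermediate strips of $E'$ are those in rows $1$ and $2$ for $M'$.
\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|cc|cc|cc}
$j$&\multicolumn{2}{c|}{$X_1'$}&\multicolumn{2}{c|}{$X_2'$}&\multicolumn{2}{c}{$M'$}\\ \hline
0&537--539&319--321&537--539&319--321&298--308&558--567\\
1&768--770&659--661&268--270&159--161&149--154&279--284\\
2&884--885&829--831&134--135&579--581&74--77&639--642\\
3&942--943&914--916&67--68&789--791&37--39&819--821\\
4&471--472&457--458&533--534&394--396&518--520&409--411\\
5&235--236&228--229&266--267&197--198&259--260&204--206\\
6&117--118&614--615&133--134&598--599&129--130&602--603\\
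7&558.8--558.9&307.1--307.2&566.6--566.8&299.3--299.4&564.8--565&301.2--301.4
\end{tabular}
\end{center}
No interval in the table meets $I\cup I^*$. At every step, the next two digits differ exactly when $I$ separates the two intervals. So all four pairs are $\theta$-branches for every $\theta\in I$. Row 7 gives condition 1. The strips in row 4 have both intervals in $(0.321,0.537)$. The other intermediate strips, and $K'$, have both intervals outside $[0.319,0.539]$. This gives condition 2. Lastly, $I'$ separates the first intervals of $X_1'$ and $X_2'$ in rows 1, 2 and 3, and does not separate them in rows 4, 5 and 6. The words $1000111$ and $1001000$ differ in exactly their last four digits. So they form a band over $I'$, which is condition 3.

\medskip
Use the tail $M^*X_1$ for each seed. Its intermediate strips are contained in strips already listed. The sum $|E|+|X_1|+|M|$ is $9+4+4=17$ for the first seed, and $3+7+7=17$ for the second. We obtain $2^r$ angles $\theta_\varepsilon\in I$ of period $17\cdot2^r$, and $2^{r'}$ angles $a_{\varepsilon'}\in I'$ of period $17\cdot2^{r'}$.

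In the proof of Theorem \ref{2.3}, the position of the orbit was found without using the hypothesis on the orbit of the other angle. So the orbit of each $\theta_\varepsilon$ avoids $S'$, and the orbit of each $a_{\varepsilon'}$ avoids $S$. Theorem \ref{2.3} now shows that the class of $[a_{\varepsilon'},\theta_\varepsilon]$ does not depend on $\varepsilon$ when $\varepsilon'$ is fixed, nor on $\varepsilon'$ when $\varepsilon$ is fixed. All $2^{r+r'}$ matings are therefore equivalent, and the pairs of polynomials are distinct. Since $I'\subset(\frac13,\frac23)$ and $I\subset(0,\frac13)$, the class contains a rational map. \qed

\subsection{Proof of the Density Theorem}\label{2.6}
Here we use formal matings of actual polynomials. Each polynomial acts on a closed disc, and is doubling on the common boundary $S^1$. We need the following known facts about critically periodic quadratic maps.
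\begin{itemize}
\item[(A)] (Rees and Shishikura \cite{R1,Sh}; see also \cite{CPT}.) Suppose that a formal mating $F$ is equivalent to a rational map $g$. Then there is a path of homeomorphisms $\phi^u$, for $u\geq0$, which is constant on the postcritical set, satisfies $g\circ\phi^{u+1}=\phi^u\circ F$, and converges uniformly to a semiconjugacy $\pi$. The map $\pi$ is conformal on the bounded Fatou components of the polynomials, and its fibres are the ray equivalence classes. (This is usually stated for integer $u$. The proof shows that the tracks of the intervening isotopies shrink geometrically.)
\item[(B)] (\cite{W}, \cite[Theorem 3.2]{J}.) An \emph{equator} of a critically finite rational map is a simple closed curve whose preimage is connected and isotopic to it, with orientation, relative to the postcritical set. Each equator gives an equivalence with a formal mating, taking the curve to $S^1$. Its isotopy class determines the polynomials.
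\item[(C)] (Thurston rigidity \cite{DH2}.) A self-equivalence of one of our rational maps which fixes each postcritical point is isotopic to the identity relative to those points.
\item[(D)] (\cite{DH1}.) A point at which two rays of one of our polynomials land has a forward image in the Hubbard tree.
\end{itemize}

Let $f$ be the aeroplane polynomial, $Z$ its critical cycle and $T$ its Hubbard tree, which is a real interval. No ray with angle in $(0,\frac17)$ lands on $T$. From \ref{2.4}, with $k=1$ and $y=11$, take $N$ angles $\theta_i$ of a common period $\ell$, giving distinct polynomials $Q_i$. The formal matings $F_i$ of $f$ with $Q_i$ are equivalent to one rational map $g$. Take $\phi_i^u$ and $\pi_i$ from (A), and put
$$\tau_i^u=(\phi_1^u)^{-1}\circ\phi_i^u|T,\qquad T_i^u=\tau_i^u(T).$$
Then $F_1\circ\tau_i^{u+1}=\tau_i^u\circ f$. The boundary $\gamma_i^u$ of a thin neighbourhood of $T_i^u$ is an equator of $F_1$ which gives $Q_i$. By (B), these $N$ curves are pairwise non-isotopic relative to the postcritical set of $F_1$. By uniform convergence, the arcs $T_i^u$ accumulate, as $u\to\infty$, only in the compact set
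$$\Gamma=\bigcup_i\pi_1^{-1}(\pi_i(T)).$$
The plan is to move the second critical value to $S^1$ without meeting $\Gamma$.

Fix an angle $\eta$ with dense orbit under doubling. Let $\xi_i$ be the point with internal angle $\eta$ on the boundary of the Fatou component which contains the critical value of $Q_i$. The Hubbard tree of $Q_i$ meets the boundaries of the periodic components in a finite set, and $\xi_i$ has infinite orbit. So by (D), exactly one ray lands at each point of the orbit of $\xi_i$. Let $t_i\in S^1$ be the other end of the ray at $\xi_i$. Let $b_i$ be the arc which follows the internal ray from the critical value to $\xi_i$, and then the external ray to $t_i$.

The angles of a periodic infinite gap of the lamination of $Q_i$ form a Cantor set, coded by the binary expansions of internal angles. So the orbit of $t_i$ accumulates at every angle of every gap in the critical cycle. The critical gap contains the diameter from $0\theta_i$ to $1\theta_i$. The gap before it in the cycle lies on one side of this diameter, and contains $2^{\ell-2}\theta_i=11\theta_i$, where $11$ is the tail word. It therefore also contains $00\theta_i=\theta_i/4\in(0,\frac17)$. So the orbit of $t_i$ enters $(0,\frac17)$ infinitely often. Since $f(T)\subset T$, the landing point of the ray $t_i$ of $f$ has no forward image in $T$. By (D), the ray class of every point in the orbit of $\xi_i$ consists of a single ray with its two ends, and misses $T$.

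It follows that $g^j(\pi_i(b_i))$ misses $\pi_i(T)$ for all $j\geq0$. But $\pi_i(b_i)$ is the closed internal ray of angle $\eta$ from the second critical value of $g$, and so does not depend on $i$. Hence the disjoint arcs $F_1^j(b_1)$, for $0\leq j<\ell$, miss $\Gamma$. Choose disjoint closed disc neighbourhoods $W_j$ of these arcs, and $u_0$, such that
$$T_i^u\cap W_j=\emptyset\quad\text{for all $i$, $j$ and }u\geq u_0.$$
The angle $t_1$ is between the ends of the minor leaf of $\theta_1$, so it is not in $[\frac13,\frac23]$. Choose an interval $\Lambda$ round $t_1$, disjoint from $[\frac13,\frac23]$, such that $2^j\Lambda$ is in the interior of $W_j$ for $0\leq j<\ell$.

Let $t\in\Lambda$ have period $n>\ell$. Take an arc $\beta$ in the outer disc, in the interior of $W_0$, from the critical value to $t$. Form
$$F=\sigma_\zeta^{-1}\circ\sigma_\beta\circ F_1,$$
with $\sigma_\beta$ supported in $W_0$ and $\sigma_\zeta$ supported in $F_1^{-1}(W_0)$. By the one-sided form of Lemma \ref{1.3}, $F\simeq[\frac37,t]$, and this is equivalent to a rational map.

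For $u\geq u_0+n$, the arc $T_i^u$ misses $F_1^{-j}(W_0)$ for $0\leq j\leq n$. So it misses both supports, and the second critical cycle of $F$. For such $u$ we therefore have $F\circ\tau_i^{u+1}=\tau_i^u\circ f$, and $T_i^u$ and $T_i^{u+1}$ are isotopic relative to the postcritical set of $F$. The preimage under $F$ of a thin neighbourhood of $T_i^u$ is a disc which contains $T_i^{u+1}$ and misses the second critical cycle. So $\gamma_i^u$ is an equator of $F$. The polynomial on the side of $Z$ has the same Hubbard tree as $f$, and so is $f$. Let $R_i$ be the polynomial on the other side.

Suppose that $R_i=R_{i'}$. Then a self-equivalence of $F$ takes $\gamma_i^u$ to $\gamma_{i'}^u$. By (C), these curves are isotopic relative to the postcritical set of $F$, and hence relative to its subset $Z\cup\{2^jt:0\leq j<\ell\}$. A homeomorphism supported in $\bigcup W_j$ takes this subset to the postcritical set of $F_1$, and fixes both curves. So $i=i'$.

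Thus $[\frac37,t]$ is a mating of the aeroplane with $N$ different polynomials. There are $(|\Lambda|+o(1))2^n$ angles of period $n$ in $\Lambda$, and each polynomial has only two angles. So any positive $\delta_N<|\Lambda|/2$ will do. \qed

\section{Remarks}

All the bounds in this paper are lower bounds. We do not know whether linear growth is best possible for the aeroplane, or whether quadratic growth is best possible in general. The construction of \ref{2.2} cannot give more. By condition (iii) of the Exchange Lemma, the orbit visits $C$ as often as it visits $V_1S$. So each further level doubles the number of visits to $S$, as well as the number of matings. It is natural to ask whether a quadratic rational map with critical periods $m$ and $n$ is always a mating in $O(mn)$ ways.

The proof of the Density Theorem gives no explicit value for $\delta_N$. Also, unlike the result for captures in \cite{R3}, it does not determine the exact size of any class.

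The number $\frac5{12}$ appears in \ref{2.4} because it is the angle at which the real Hubbard tree first reaches the preimage of the fixed point with angles $\frac13$ and $\frac23$. The second seed in \ref{2.5} shows that seeds also exist for polynomials outside the $\frac12$-limb. It would be interesting to know exactly which angles have one.

\end{document}
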